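\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\osc}{\operatorname{osc}}

\title[A linear fractional Gidas--Ni--Nirenberg estimate]{A Short Proof of the Quantitative Gidas--Ni--Nirenberg Theorem for the Fractional Laplacian, with the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 35B06, 35B35, 35B50}
\keywords{Fractional Laplacian, approximate symmetry, moving planes, torsion function, linear stability}

\begin{document}

\begin{abstract}
Let $u$ be a bounded positive solution of $(-\Delta)^su=k(x)g(u)$ in the unit ball, vanishing outside it, with $k,g\ge0$. Shen and Xie proved that $\D(u)\le C\,\D(k)^\gamma$ for some $\gamma\in(0,1)$, where $\D$ measures the failure to be radial and nonincreasing. We give a short proof based on one inequality at a maximum point and one explicit test function. It needs no Harnack inequality, Green function, H\"older estimate or boundary lower bound. It also gives the optimal exponent $\gamma=1$ and removes the lower bound assumed on $\|u\|_{L^\infty}$.
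\end{abstract}
\maketitle

\section{Introduction}

Gidas, Ni and Nirenberg \cite{GNN79} showed, by the moving-plane method of Alexandrov \cite{Alex62} and Serrin \cite{Serrin71}, that positive solutions of semilinear Dirichlet problems in a ball are radial and decreasing. Versions for the fractional Laplacian can be found in \cite{CLL17,FW14,JW16}. The stability of this conclusion under a perturbation of the equation was studied by Ciraolo, Cozzi, Perugini and Pollastro \cite{CCPP24} for the Laplacian, and by Shen and Xie \cite{SX26} for the fractional Laplacian. For perturbations of the domain, see \cite{Rosset94} and the recent nonlocal results of \cite{BP26}.

The purpose of this paper is to give an elementary proof of the main theorem of \cite{SX26}. The argument yields a linear estimate, which settles the question raised at the end of that paper.

\subsection{The problem and the main result}
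For $0<s<1$, let
\[
(-\Delta)^su(x)=c_{n,s}\,\mathrm{P.V.}\!\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,
\qquad c_{n,s}=\frac{4^ss\,\Gamma(\frac n2+s)}{\pi^{n/2}\Gamma(1-s)},
\]
and let $X_0^s(B_1)$ be the space of functions in $H^s(\R^n)$ that vanish outside $B_1$. As in \cite{SX26}, a \emph{classical solution} of
\begin{equation}\label{eq:main}
\begin{cases}
(-\Delta)^su=k(x)g(u)&\text{in }B_1,\\
u>0&\text{in }B_1,\\
u=0&\text{in }\R^n\setminus B_1
\end{cases}
\end{equation}
is a function in $X_0^s(B_1)\cap C^{1,1}_{\rm loc}(B_1)$ satisfying \eqref{eq:main} pointwise. Asymmetry is measured by the defect of \cite{CCPP24,SX26},
\[
\D(v):=\sup_{0<r<1}\osc_{\partial B_r}v+\sup_{|e|=1}\ \sup_{0\le\rho<r<1}\bigl(v(re)-v(\rho e)\bigr)^+,
\]
where $t^\pm:=\max\{\pm t,0\}$. By passing through the point $|y|\,x/|x|$, one sees that
\begin{equation}\label{eq:defect}
\sup_{|y|\le|x|<1}\bigl(v(x)-v(y)\bigr)\ \le\ \D(v)\ \le\ 2\sup_{|y|\le|x|<1}\bigl(v(x)-v(y)\bigr).
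\end{equation}

We prove the following.

\begin{theorem}[Linear stability of radial symmetry and monotonicity]\label{thm:main}
Let $n\ge2$ and $0<s<1$. Let $k\in C(B_1)\cap L^\infty(B_1)$ and $g\in C^{0,1}_{\rm loc}([0,\infty))$ be nonnegative. If $u$ is a classical solution of \eqref{eq:main} with $\|u\|_{L^\infty(B_1)}\le C_0$, then
\begin{equation}\label{eq:mainest}
\D(u)\le C\,\D(k),
\end{equation}
where $C$ depends only on $n$, $s$, $\|k\|_{L^\infty(B_1)}$ and $\|g\|_{C^{0,1}([0,C_0])}$.
\end{theorem}

Since $\D(k)\le2\|k\|_{L^\infty(B_1)}$, estimate \eqref{eq:mainest} implies $\D(u)\le C\,\D(k)^\gamma$ for every $\gamma\in(0,1)$. Thus Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{SX26}, which gives this for one such $\gamma$ and also assumes $\|u\|_{L^\infty(B_1)}\ge1/C_0$.

\subsection{Quantitative moving planes}
The quantitative form of the method goes back to Aftalion, Busca and Reichel \cite{ABR99}. From \cite{CCPP24,SX26} we keep the idea of moving the plane as long as $u$ exceeds its reflection by at most a multiple of the defect. To locate the plane where this stops, \cite{SX26} combines a weak Harnack inequality iterated along chains of balls, narrow-region and small-volume maximum principles, the global $C^s$ estimate, and a boundary lower bound derived from the Green function.

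We use none of these. At the stopping plane $\{x_1=\lambda\}$, the equation at a single maximum point shows that $u$ is close to its reflection in a weighted $L^1$ norm (Lemma~\ref{lem:max}). Testing the equation with $(x_1-\lambda)(1-|x|^2)_+^s$ then shows that $\lambda\int u$ is at most a multiple of the defect. This product is exactly what is needed to handle the remaining planes.

Several ingredients have precedents. Pairing a point with its reflection inside the singular integral is the basis of the antisymmetric maximum principles in \cite{CLL17,JW16}. Extracting integral information at a contact point is a standard nonlocal device; see \cite{Sil06}. The $L^1$ norm weighted by the distance to the plane, and the kernel estimate that produces it, appear in \cite{CFMN18,DPTV23,DPTV26,DTV23}, and Lemma~\ref{lem:max} is an elementary relative of the Harnack estimates in \cite{DTV23}. Integral comparisons of nearby reflections are used in \cite{CFMN18} to locate critical planes. The function $x_1(1-|x|^2)_+^s$ serves as a barrier in \cite{DPTV23,DPTV26}. Its fractional Laplacian was computed by Dyda \cite{Dyda12}, and the explicit formulas \eqref{eq:torsion} are the only results we quote.

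\subsection{Generalization}
The proof applies without change to nonnegative sources $f(x,u)$. It does use the sign of the source, and we do not treat the sign-changing case of \cite[Theorem~1.3]{SX26}.

Section~\ref{sec:prelim} records the facts about the torsion function and proves the maximum-point inequality. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:ext} treats nonseparable sources and the sharpness of the exponent.

\section{Preliminaries}\label{sec:prelim}

\subsection{The torsion function}
Let
\[
\psi(x):=\frac{\Gamma(\frac n2)}{4^s\,\Gamma(1+s)\,\Gamma(\frac n2+s)}\,(1-|x|^2)_+^s,\qquad\theta:=\frac{2s}n.
\]
By \cite[Theorem~1]{Dyda12} with $p=\alpha/2=s$,
\begin{equation}\label{eq:torsion}
(-\Delta)^s\psi=1,\qquad(-\Delta)^s(x_1\psi)=(1+\theta)x_1\qquad\text{in }B_1.
\end{equation}
The first identity is due to Getoor \cite{Getoor61}. Both $\psi$ and $x_1\psi$ belong to $X_0^s(B_1)$. Indeed, each is a function $v\in C^s(\R^n)\cap W^{1,1}(\R^n)$, so $\|v(\cdot+z)-v\|_{L^2}^2\le C|z|^{1+s}$, and $1+s>2s$.

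We recall two routine facts. First, if $v\in X_0^s(B_1)\cap C^{1,1}_{\rm loc}(B_1)$ and $(-\Delta)^sv$ is bounded in $B_1$, then for all $\varphi\in X_0^s(B_1)$,
\begin{equation}\label{eq:parts}
\int_{B_1}\varphi\,(-\Delta)^sv\,dx=\E(v,\varphi):=\frac{c_{n,s}}2\iint\frac{(v(x)-v(y))(\varphi(x)-\varphi(y))}{|x-y|^{n+2s}}\,dx\,dy.
\end{equation}
For $\varphi\in C_c^\infty(B_1)$, symmetrize the integral over $\{|x-y|>\rho\}$ and let $\rho\to0$. The general case follows by density.

Second, a bounded classical solution $u$ of \eqref{eq:main} is continuous on $\R^n$. To see this, put $Q:=\sup_{B_1}(-\Delta)^su$ and $v:=u-Q\psi$. By \eqref{eq:torsion} and \eqref{eq:parts}, $\E(v^+,v^+)\le\E(v,v^+)\le0$. Hence $0\le u\le Q\psi$, which gives continuity at $\partial B_1$.

\subsection{An inequality at an antisymmetric maximum}
For $\lambda\ge0$, write
\[
H_\lambda:=\{x_1>\lambda\},\qquad\Sigma_\lambda:=B_1\cap H_\lambda,\qquad x^\lambda:=(2\lambda-x_1,x_2,\dots,x_n),
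\]
and
\[
I_\lambda(v):=\int_{H_\lambda}(y_1-\lambda)\,v(y)\,dy.
\]

\begin{lemma}\label{lem:max}
Let $0\le\lambda<1$ and $A>0$. Let $w\in C(\R^n)$ vanish outside $B_3$ and satisfy $w(y^\lambda)=-w(y)$ for all $y$. Suppose that $M:=\sup_{H_\lambda}w$ is positive and attained at a point $x\in\Sigma_\lambda$, that $w$ is $C^{1,1}$ near $x$, and that $(-\Delta)^sw(x)\le AM$. Then
\[
M+I_\lambda(w^-)\le C\,I_\lambda(w^+),
\]
where $C$ depends only on $n,s,A$.
\end{lemma}

\begin{proof}
Let $\phi(t):=c_{n,s}t^{-(n+2s)/2}$, and split the kernel of $(-\Delta)^s$ as
\[
\phi(|z|^2)=P(z)+R(z),\qquad P(z):=\phi(r^2+|z|^2).
\]
By scaling, $\int_{\R^n}P$ is a constant multiple of $r^{-2s}$, so we can fix $r=r(n,s,A)>0$ with $\int_{\R^n}P=A+1$. Since $\phi$ is decreasing and convex, $R$ is positive and decreasing in $|z|$. No principal value is needed below, because $0\le M-w(y)=O(|x-y|^2)$ near $x$.

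Put $d:=x_1-\lambda\in(0,1)$. For $y\in H_\lambda$,
\begin{equation}\label{eq:dist}
|x-y^\lambda|^2-|x-y|^2=4d\,(y_1-\lambda)>0.
\end{equation}
Pairing $y$ with $y^\lambda$, we find that the contribution of $R$ to $(-\Delta)^sw(x)$ is
\[
\int_{H_\lambda}\Bigl[(M-w(y))\bigl(R(x-y)-R(x-y^\lambda)\bigr)+2M\,R(x-y^\lambda)\Bigr]dy\ge0.
\]
Dropping it gives $AM\ge\int_{\R^n}(M-w(y))P(x-y)\,dy$. By the choice of $r$, this reads
\[
M\le\int_{\R^n}w(y)P(x-y)\,dy=\int_{H_\lambda}w(y)\bigl[P(x-y)-P(x-y^\lambda)\bigr]dy.
\]
If $w(y)\ne0$, then $|x-y|$ and $|x-y^\lambda|$ are at most $4$. By \eqref{eq:dist} and the mean value theorem, the last bracket then lies between $a\,d\,(y_1-\lambda)$ and $b\,d\,(y_1-\lambda)$, where $a:=4|\phi'(r^2+16)|$ and $b:=4|\phi'(r^2)|$. Therefore
\[
M\le\frac Md\le b\,I_\lambda(w^+)-a\,I_\lambda(w^-).\qedhere
\]
\end{proof}

\section{Approximate symmetry}\label{sec:proof}

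\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q:=k\,g(u)$ in $B_1$ and $q:=0$ elsewhere, so that $q$ is bounded and nonnegative. Set $L:=\|k\|_{L^\infty(B_1)}\|g\|_{C^{0,1}([0,C_0])}$ and fix any $\varepsilon>\|g\|_{L^\infty([0,C_0])}\D(k)$. Writing
\[
q(x)-q(y)=k(x)\bigl(g(u(x))-g(u(y))\bigr)+\bigl(k(x)-k(y)\bigr)g(u(y))
\]
and using \eqref{eq:defect} and $g\ge0$, we obtain
\begin{equation}\label{eq:q}
q(x)-q(y)\le L\,|u(x)-u(y)|+\varepsilon\qquad\text{whenever }|y|\le|x|<1.
\end{equation}
From now on, $C$ denotes constants depending only on $n,s,L$.

For $\lambda\ge0$, let $u_\lambda,q_\lambda,\psi_\lambda$ be the compositions of $u,q,\psi$ with $x\mapsto x^\lambda$, and set
\[
w_\lambda:=u-u_\lambda,\qquad M(\lambda):=\max_{\overline{H_\lambda}}w_\lambda\ge0.
\]
The function $M$ is continuous, because $u$ is uniformly continuous. Also $w_\lambda\le0$ in $\overline{H_\lambda}\setminus\Sigma_\lambda$, so $M(\lambda)=0$ for $\lambda\ge1$. Note that $|x^\lambda|\le|x|$ for $x\in H_\lambda$.

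If $M(\lambda)\ge\varepsilon$, the maximum is attained at some $x\in\Sigma_\lambda$, and \eqref{eq:q} gives
\[
(-\Delta)^sw_\lambda(x)=q(x)-q(x^\lambda)\le(L+1)M(\lambda).
\]
Hence, by Lemma~\ref{lem:max},
\begin{equation}\label{eq:key}
M(\lambda)+I_\lambda(w_\lambda^-)\le C\,I_\lambda(w_\lambda^+)\qquad\text{whenever }M(\lambda)\ge\varepsilon.
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
M(\mu)\le C\varepsilon\qquad\text{for every }\mu\ge0.
\end{equation}
We may assume that $M(\mu)>\varepsilon$. Let $\lambda\in(\mu,1)$ be the largest number with $M(\lambda)=\varepsilon$. Then
\begin{equation}\label{eq:beyond}
M(\nu)\le\varepsilon\qquad\text{for all }\nu\ge\lambda.
\end{equation}
In particular $I_\lambda(w_\lambda^+)\le|B_1|\,\varepsilon$, and \eqref{eq:key} yields
\begin{equation}\label{eq:L1}
I_\lambda(|w_\lambda|)\le C\varepsilon.
\end{equation}

\smallskip
\noindent\emph{Step I: the position of the stopping plane.}
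Let $\varphi:=(x_1-\lambda)\psi$. By \eqref{eq:torsion},
\[
(-\Delta)^s\varphi=(1+\theta)(x_1-\lambda)+\theta\lambda\qquad\text{in }B_1,
\]
and by \eqref{eq:parts}, $\int_{B_1}u\,(-\Delta)^s\varphi=\E(u,\varphi)=\int_{B_1}q\varphi$. Rearranging and then reflecting $\{x_1<\lambda\}$ onto $H_\lambda$, we get
\begin{align*}
\theta\lambda\int_{\R^n}u\,dx&=\int_{\R^n}(x_1-\lambda)\bigl(\psi q-(1+\theta)u\bigr)\,dx\\
&=I_\lambda(\psi q-\psi_\lambda q_\lambda)-(1+\theta)I_\lambda(w_\lambda).
\end{align*}
In $H_\lambda$ we have $\psi\le\psi_\lambda$ and $q_\lambda\ge0$. Since $\psi$ vanishes outside $B_1$, \eqref{eq:q} gives
\[
\psi q-\psi_\lambda q_\lambda\le\psi\,(q-q_\lambda)\le\psi\,(L|w_\lambda|+\varepsilon)\qquad\text{in }H_\lambda.
\]
Together with \eqref{eq:L1}, this proves
\begin{equation}\label{eq:lambda}
\lambda\int_{\R^n}u\,dx\le C\varepsilon.
\end{equation}

\smallskip
\noindent\emph{Step II: the bound for $M(\mu)$.}
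Put $h:=2(\lambda-\mu)$ and let $x\in H_\mu$. The point $x+he_1$ lies to the right of both $x^\mu$ and $x$. It is the mirror image of $x^\mu$ in the plane at position $\nu=\lambda$, and of $x$ in the plane at position $\nu=x_1+h/2>\lambda$. So \eqref{eq:beyond} gives
\[
u(x+he_1)\le\min\{u(x^\mu),u(x)\}+\varepsilon.
\]
Since $w_\mu^+=u-\min\{u_\mu,u\}$, it follows that
\[
w_\mu^+(x)\le u(x)-u(x+he_1)+\varepsilon\,\mathbf 1_{B_1}(x)\qquad\text{for }x\in H_\mu,
\]
where for $x\notin B_1$ both sides are zero. Multiply by $x_1-\mu$, integrate over $H_\mu$, and change variables in the translated term:
\begin{align*}
I_\mu(w_\mu^+)&\le\int_{\R^n}\bigl[(x_1-\mu)^+-(x_1-\mu-h)^+\bigr]u\,dx+|B_1|\,\varepsilon\\
&\le h\int_{\R^n}u\,dx+|B_1|\,\varepsilon.
\end{align*}
As $h\le2\lambda$, the right-hand side is at most $C\varepsilon$ by \eqref{eq:lambda}. Now \eqref{eq:key}, applied at $\mu$, proves \eqref{eq:claim}.

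\smallskip
\noindent\emph{Step III: conclusion.}
Let $x\ne y$ with $|y|\le|x|<1$. Condition \eqref{eq:q} is invariant under rotations, so we may assume that $x-y$ is a positive multiple of $e_1$. Then $\mu:=(x_1+y_1)/2\ge0$, $x\in H_\mu$ and $y=x^\mu$. Hence $u(x)-u(y)\le M(\mu)\le C\varepsilon$, and \eqref{eq:defect} gives $\D(u)\le2C\varepsilon$. Letting $\varepsilon\downarrow\|g\|_{L^\infty([0,C_0])}\D(k)$ proves \eqref{eq:mainest}.
\end{proof}

\begin{remark}
The case $\D(k)=0$ is included, so the qualitative symmetry theorem is a consequence of the proof and not an input.
\end{remark}

\section{Extensions and sharpness}\label{sec:ext}

\subsection{Nonseparable sources}
The proof used only that $q=(-\Delta)^su$ is bounded, nonnegative and satisfies \eqref{eq:q}. We therefore also obtain a linear version of \cite[Theorem~4.3]{SX26}.

\begin{corollary}
Let $f:B_1\times[0,C_0]\to[0,\infty)$ be bounded, continuous and $L$-Lipschitz in its second variable. Let $u\le C_0$ be a classical solution of \eqref{eq:main} with $f(x,u)$ in place of $k(x)g(u)$. Then
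\[
\D(u)\le C(n,s,L)\sup_{0\le t\le C_0}\D(f(\cdot,t)).
\]
\end{corollary}

\begin{proof}
Let $q:=f(\cdot,u)$. Adding and subtracting $f(x,u(y))$ and using \eqref{eq:defect}, we see that \eqref{eq:q} holds for every $\varepsilon>\sup_t\D(f(\cdot,t))$. The rest of Section~\ref{sec:proof} is unchanged.
\end{proof}

\subsection{Optimality of the linear rate}
Exponents larger than $1$ are ruled out in \cite[Proposition~4.5]{SX26}, and \eqref{eq:torsion} provides an explicit example. For $0<t\le\frac14$, the function $u=(1+tx_1)\psi$ solves \eqref{eq:main} with $g\equiv1$ and $k=1+t(1+\theta)x_1\in[\frac12,\frac32]$. Here
\[
\D(k)\le8t,\qquad\D(u)\ge u(e_1/2)-u(-e_1/2)=t\,\psi(e_1/2).
\]
Letting $t\to0$ shows that the exponent $1$ in Theorem~\ref{thm:main} cannot be improved.

\begin{thebibliography}{99}

\bibitem{ABR99}
A.~Aftalion, J.~Busca and W.~Reichel, \emph{Approximate radial symmetry for overdetermined boundary value problems}, Adv. Differential Equations \textbf{4} (1999), 907--932.

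\bibitem{Alex62}
A.~D.~Alexandrov, \emph{A characteristic property of spheres}, Ann. Mat. Pura Appl. (4) \textbf{58} (1962), 303--315.

\bibitem{BP26}
A.~Banerjee and S.~Pramanik, \emph{Quantitative stability of nonlocal P\'olya--Szeg\"o inequality, Faber--Krahn inequality and Gidas--Ni--Nirenberg symmetry under domain perturbation}, arXiv:2612.15462.

\bibitem{CLL17}
W.~Chen, C.~Li and Y.~Li, \emph{A direct method of moving planes for the fractional Laplacian}, Adv. Math. \textbf{308} (2017), 404--437.

\bibitem{CCPP24}
G.~Ciraolo, M.~Cozzi, M.~Perugini and L.~Pollastro, \emph{A quantitative version of the Gidas--Ni--Nirenberg theorem}, J. Funct. Anal. \textbf{287} (2024), Paper No. 110585.

\bibitem{CFMN18}
G.~Ciraolo, A.~Figalli, F.~Maggi and M.~Novaga, \emph{Rigidity and sharp stability estimates for hypersurfaces with constant and almost-constant nonlocal mean curvature}, J. Reine Angew. Math. \textbf{741} (2018), 275--294.

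\bibitem{DPTV23}
S.~Dipierro, G.~Poggesi, J.~Thompson and E.~Valdinoci, \emph{Quantitative stability for the nonlocal overdetermined Serrin problem}, arXiv:2309.17119.

\bibitem{DPTV26}
S.~Dipierro, G.~Poggesi, J.~Thompson and E.~Valdinoci, \emph{A note on a nonlocal antisymmetric barrier}, arXiv:2611.25972.

\bibitem{DTV23}
S.~Dipierro, J.~Thompson and E.~Valdinoci, \emph{On the Harnack inequality for antisymmetric $s$-harmonic functions}, J. Funct. Anal. \textbf{285} (2023), Paper No. 109917.

\bibitem{Dyda12}
B.~Dyda, \emph{Fractional calculus for power functions and eigenvalues of the fractional Laplacian}, Fract. Calc. Appl. Anal. \textbf{15} (2012), 536--555.

\bibitem{FW14}
P.~Felmer and Y.~Wang, \emph{Radial symmetry of positive solutions to equations involving the fractional Laplacian}, Commun. Contemp. Math. \textbf{16} (2014), 1350023.

\bibitem{Getoor61}
R.~K.~Getoor, \emph{First passage times for symmetric stable processes in space}, Trans. Amer. Math. Soc. \textbf{101} (1961), 75--90.

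\bibitem{GNN79}
B.~Gidas, W.-M.~Ni and L.~Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. \textbf{68} (1979), 209--243.

\bibitem{JW16}
S.~Jarohs and T.~Weth, \emph{Symmetry via antisymmetric maximum principles in nonlocal problems of variable order}, Ann. Mat. Pura Appl. (4) \textbf{195} (2016), 273--291.

\bibitem{Rosset94}
E.~Rosset, \emph{An approximate Gidas--Ni--Nirenberg theorem}, Math. Methods Appl. Sci. \textbf{17} (1994), 1045--1052.

\bibitem{Serrin71}
J.~Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. \textbf{43} (1971), 304--318.

\bibitem{SX26}
Q.~Shen and J.~Xie, \emph{A quantitative Gidas--Ni--Nirenberg theorem for the fractional Laplacian}, arXiv:2609.14618.

\bibitem{Sil06}
L.~Silvestre, \emph{H\"older estimates for solutions of integro-differential equations like the fractional Laplace}, Indiana Univ. Math. J. \textbf{55} (2006), 1155--1174.

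\end{thebibliography}
\end{document}
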